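\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{A short proof for the list Ramsey numbers of stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(r(H;k)\) and \(r_\ell(H;k)\) be the \(k\)-color Ramsey number and
list Ramsey number of a graph \(H\). Alon et al.\ conjectured that the
two numbers agree for every star \(K_{1,n}\). Zhao, Mao, and Zhou
recently proved this for all \(k\ge1\) and \(n\ge3\), by combining
Landau's theorem on tournaments, a splitting of vertices, and Galvin's
theorem. In this paper, we give a shorter proof of their theorem. We
decompose the complete graph explicitly into \(2\)-factors and a regular
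bipartite graph, and apply Galvin's argument to the pieces. That
argument is included in full, so the proof depends on no outside result.
\end{abstract}

\section{Introduction}
Graphs are finite and simple throughout. We write \(K_t\) for the
complete graph of order \(t\) and \(K_{1,n}\) for the star with \(n\)
edges. A \(2\)-factor is a spanning \(2\)-regular subgraph, and a
decomposition of a graph is a partition of its edge set. When the edge
\(xy\) is oriented from \(x\) to \(y\), it becomes an arc with tail
\(x\) and head \(y\).

The Ramsey number \(r(H;k)\) is the smallest \(N\) for which \(K_N\)
cannot be edge-colored with \(k\) colors without creating a
monochromatic \(H\). Its value for stars is classical.

\begin{theorem}[Burr and Roberts~\cite{BurrRoberts}]
\label{thm:star-ramsey}
Let \(k,n\ge1\). Put \(\varepsilon=0\) when both \(k\) and \(n\) are
even, and \(\varepsilon=1\) in all other cases. Then
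\(r(K_{1,n};k)=k(n-1)+\varepsilon+1\).
\end{theorem}

A \(k\)-list assignment \(L\) gives every edge \(e\) a set \(L(e)\) of
\(k\) colors, and an \(L\)-edge-coloring picks the color of each \(e\)
from \(L(e)\). Alon, Buci\'c, Kalvari, Kuperwasser, and
Szab\'o~\cite{AlonEtAl} defined the list Ramsey number \(r_\ell(H;k)\)
as the smallest \(N\) for which some \(k\)-list assignment \(L\) on
\(K_N\) forces a monochromatic \(H\) in every \(L\)-edge-coloring.
Identical lists show that \(r_\ell(H;k)\le r(H;k)\). For stars, they
expected equality.

\begin{conjecture}[\cite{AlonEtAl}]
The equality \(r_\ell(K_{1,n};k)=r(K_{1,n};k)\) holds for all positive
integers \(k\) and \(n\).
\end{conjecture}

Alon et al.~\cite{AlonEtAl} settled three cases: \(k=2\), both \(k\) and
\(n\) even, and \(n\) large in terms of \(k\). Their proofs draw on the
list edge-coloring theorems of Galvin~\cite{Galvin} and of H\"aggkvist
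and Janssen~\cite{HaggkvistJanssen}, and on results from design theory.
The case of odd \(n\ge3\) follows from a theorem of Hilton, Stirling,
and Slivnik~\cite{HiltonStirlingSlivnik} on improper list colorings.
Ruotolo and Song~\cite{RuotoloSong} deduced the case of odd prime \(k\)
from work of Schauz~\cite{Schauz}. Finally, in a paper that also treats
double stars and subdivided stars, Zhao, Mao, and
Zhou~\cite{ZhaoMaoZhou} proved the conjecture for every \(n\ge3\). We
give a simpler proof of this result.

\begin{theorem}[Zhao, Mao, and Zhou~{\cite[Theorem~1.4]{ZhaoMaoZhou}}]
\label{thm:list-star}
If \(k\ge1\) and \(n\ge3\), then \(r_\ell(K_{1,n};k)=r(K_{1,n};k)\).
\end{theorem}

The proof in~\cite{ZhaoMaoZhou}, the only earlier one that we know, has
three stages. It first obtains a tournament with prescribed scores,
which for even \(n\) requires verifying the inequalities in Landau's
theorem~\cite{Landau}. It then cuts all in- and out-neighborhoods into
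blocks and builds an auxiliary bipartite graph on the blocks. Lastly, it
colors that graph by Galvin's theorem.

We replace the first two stages by one observation. For even \(n\), the
relevant complete graph contains a regular bipartite spanning subgraph
of degree \(k\) or \(k-1\). This subgraph can be colored properly from
the lists, and deleting it leaves a union of \(2\)-factors, just as for
odd \(n\). All the pieces can be read off from a cyclic labeling of the
vertices. No score sequences, blocks, or auxiliary graph are needed, and
Theorem~\ref{thm:star-ramsey} for \(n\ge3\) is recovered along the way.

Our contribution is this treatment of even \(n\), and the other ideas
are borrowed. Coloring the pieces of a decomposition separately is the
method of Alon et al.~\cite{AlonEtAl}. Using an orientation to apply
Galvin's theorem to a nonbipartite graph is a known device, which also
underlies~\cite{ZhaoMaoZhou}. For odd \(n\), our argument amounts to a
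special case of the theorem in~\cite{HiltonStirlingSlivnik}.

Like~\cite{ZhaoMaoZhou}, we do not address \(n=2\). There the conjecture
holds for even \(k\) by~\cite{HaggkvistJanssen}, while for odd \(k\) it
is the List Edge-Coloring Conjecture for \(K_{k+1}\). We refer
to~\cite{Jafari,Schauz} for progress on that problem.

\section{Multicolor list Ramsey numbers}
We start with Galvin's theorem, stated for arcs. Call a set of arcs
\emph{independent} if no two of its arcs have the same tail and no two
have the same head. The proof below is the standard one (see
also~\cite{Slivnik}), and its claim is the stable marriage theorem of
Gale and Shapley~\cite{GaleShapley}. We include it only to keep the
paper self-contained.

\begin{theorem}[Galvin's theorem~\cite{Galvin}]
\label{thm:galvin}
Let \(D\) be the union of disjoint independent sets of arcs
\(D_1,\ldots,D_k\), some of which may be empty. If every arc of \(D\)
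has a list of \(k\) colors, then \(D\) can be colored from the lists so
that every color class is independent.
\end{theorem}

\begin{proof}
Give the arcs of \(D_i\) rank \(i\). Say that \(f\) \emph{beats} \(e\)
if they have the same tail and \(f\) has smaller rank, or if they have
the same head and \(f\) has larger rank. An arc is beaten by no arc of
its own rank and by at most one arc of each other rank, hence by at most
\(k-1\) arcs.

We claim that every \(E\subseteq D\) has an independent subset \(M\)
such that each arc of \(E\setminus M\) is beaten by an arc of \(M\). Use
induction on \(|E|\). For each tail occurring in \(E\), select the arc
of \(E\) of least rank with that tail. If the selected arcs are
independent, take them as \(M\). Otherwise, two selected arcs \(e,f\)
have the same head, say with \(f\) of larger rank. Let \(M\) be the set
given by induction for \(E\setminus\{e\}\). No arc of \(E\) beats \(f\)
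at its tail, so \(M\) contains either \(f\) or an arc of still larger
rank with the same head. That arc beats \(e\), and the claim follows.

Now take the colors one at a time. For color \(c\), apply the claim to
the set \(E\) of uncolored arcs whose lists contain \(c\), and color
\(M\) with \(c\). An arc left uncolored at the end would be beaten by an
arc of each of the \(k\) colors in its list, which is impossible.
\end{proof}

Next we describe the decomposition.

\begin{lemma}
\label{lem:decomposition}
Let \(0\le q<t/2\), where either \(t\) is odd and \(q=0\), or \(t\) is
even and \(q\) is odd. Then \(K_t\) decomposes into \((t-1-q)/2\)
\(2\)-factors and \(q\) perfect matchings, and the union of these
matchings is bipartite.
\end{lemma}

\begin{proof}
Label the vertices by \(\mathbb Z_t\). For each integer \(d\) with
\(1\le d\le t/2\), let \(C_d\) consist of the edges \(\{x,x+d\}\),
\(x\in\mathbb Z_t\). These sets decompose \(K_t\), and \(C_d\) is a
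\(2\)-factor when \(d<t/2\). This settles the case of odd \(t\).

Let \(t\) be even. For odd \(d<t/2\), the set \(C_d\) splits, according
to the parity of \(x\), into two perfect matchings between the even and
the odd vertices. Thus \(C_1,C_3,\ldots,C_q\) supply \(q+1\) such
matchings. Keep \(q\) of them, and unite the last with the perfect
matching \(C_{t/2}\) to form a \(2\)-factor. Every other \(C_d\) is
already a \(2\)-factor. Counting the edges at one vertex shows that
there are \((t-1-q)/2\) \(2\)-factors in all.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:list-star}.}
With \(\varepsilon\) as in Theorem~\ref{thm:star-ramsey}, put
\[
 t=k(n-1)+\varepsilon,\qquad
 p=\left\lfloor\frac{n-1}{2}\right\rfloor\ge1,\qquad
 q=t-1-2kp.
\]
If \(n\) is odd, then \(q=0\) and \(t\) is odd. If \(n\) is even, then
\(q=k-1+\varepsilon\) is the odd one of \(k-1\) and \(k\), and \(t\) is
even. In both cases \(q\le k<t/2\). By Lemma~\ref{lem:decomposition},
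\(K_t\) decomposes into \(kp\) \(2\)-factors and \(q\) perfect matchings
whose union \(F\) is bipartite. Orient every cycle of every \(2\)-factor
cyclically, and orient all edges of \(F\) from one side of its
bipartition to the other. Each \(2\)-factor and each matching is now an
independent set of arcs.

Let \(L\) be a \(k\)-list assignment on \(K_t\). Divide the
\(2\)-factors into \(p\) groups of \(k\), and use
Theorem~\ref{thm:galvin} to color each group, and also \(F\), from the
lists. Fix a vertex \(v\) and a color \(c\). Each group has at most two
edges of color \(c\) at \(v\), one entering and one leaving. The graph
\(F\) has at most one, because its arcs at \(v\) all enter or all leave,
and \(F\) has no edges when \(n\) is odd. So the number of edges of
color \(c\) at \(v\) is at most \(2p=n-1\) for odd \(n\), and at most
\(2p+1=n-1\) for even \(n\). Hence there is no monochromatic
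\(K_{1,n}\). Since lists on a smaller complete graph extend to \(K_t\),
we obtain \(r_\ell(K_{1,n};k)>t\).

For the upper bound, suppose that \(K_{t+1}\) is edge-colored with \(k\)
colors and has no monochromatic \(K_{1,n}\). Counting the edges at each
vertex gives \(t\le k(n-1)\), so \(\varepsilon=0\) and every color class
is \((n-1)\)-regular on \(t+1\) vertices. But then \(n-1\) and \(t+1\)
are both odd, which is impossible. Therefore
\(t<r_\ell(K_{1,n};k)\le r(K_{1,n};k)\le t+1\), and both numbers equal
\(t+1\).\qed

\begin{thebibliography}{99}

\bibitem{AlonEtAl}
N. Alon, M. Buci\'c, T. Kalvari, E. Kuperwasser, and T. Szab\'o,
List Ramsey numbers,
\emph{J. Graph Theory} 96 (2021), 109--128.

\bibitem{BurrRoberts}
S. A. Burr and J. A. Roberts,
On Ramsey numbers for stars,
\emph{Utilitas Math.} 4 (1973), 217--220.

\bibitem{GaleShapley}
D. Gale and L. S. Shapley,
College admissions and the stability of marriage,
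\emph{Amer. Math. Monthly} 69 (1962), 9--15.

\bibitem{Galvin}
F. Galvin,
The list chromatic index of a bipartite multigraph,
\emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{HaggkvistJanssen}
R. H\"aggkvist and J. Janssen,
New bounds on the list-chromatic index of the complete graph and other
simple graphs,
\emph{Combin. Probab. Comput.} 6 (1997), 295--313.

\bibitem{HiltonStirlingSlivnik}
A. J. W. Hilton, D. S. G. Stirling, and T. Slivnik,
A vertex-splitting lemma, de Werra's theorem, and improper list
colourings,
\emph{J. Combin. Theory Ser. B} 72 (1998), 91--103.

\bibitem{Jafari}
A. Jafari,
The List Edge-Coloring Conjecture for new infinite families,
arXiv:2608.22895 (2026).

\bibitem{Landau}
H. G. Landau,
On dominance relations and the structure of animal societies. III. The
condition for a score structure,
\emph{Bull. Math. Biophys.} 15 (1953), 143--148.

\bibitem{RuotoloSong}
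J. Ruotolo and Z.-X. Song,
Multicolor Ramsey number for double stars,
\emph{Discrete Math.} 347 (2024); arXiv:2211.03642.

\bibitem{Schauz}
U. Schauz,
Proof of the list edge coloring conjecture for complete graphs of prime
degree,
\emph{Electron. J. Combin.} 21 (2014), Paper 3.43.

\bibitem{Slivnik}
T. Slivnik,
Short proof of Galvin's theorem on the list-chromatic index of a
bipartite multigraph,
\emph{Combin. Probab. Comput.} 5 (1996), 91--94.

\bibitem{ZhaoMaoZhou}
Q. Zhao, Y. Mao, and X. Zhou,
Multicolor Ramsey and list Ramsey numbers for star-like trees,
arXiv:2609.06378 (2026).

\end{thebibliography}

\end{document}
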